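\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\title[Tate--Shafarevich groups of twisted symmetric squares]
{On the prime factors of Tate--Shafarevich groups of twisted symmetric squares of elliptic curves}
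\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a non-CM elliptic curve over $\Q$. We study the primes which occur in the
Bloch--Kato Tate--Shafarevich groups of the real quadratic twists of $\Sym^2E$.
If $E$ has a rational point of order $2$ or square discriminant, we show that every odd
positive integer is the order of an element in infinitely many of these groups. For a positive
proportion of all elliptic curves, including $X_0(11)$, we show that almost all primes occur.
For the semistable curves in either class, it follows that the twisted adjoint $L$-values have
arbitrarily large prime factors, and that arbitrarily large primes are congruence primes
in the sense of Doi, Hida and Ishii.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$. For a squarefree integer $d>1$, let
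$\chi_d$ be the character of $\Q(\sqrt d)$. For every odd prime $p$, Bloch and Kato \cite{BK}
attach to the Galois module
$$
\Sym^2(T_pE)\otimes\chi_d
$$
a finite $p$-group $\Sha_p(E,d)$, its Tate--Shafarevich group (see \S2.1). We write
$\Sha(E,d)$ for the direct sum of these groups over all odd $p$. It is the analogue,
for the critical value $L(\Sym^2E\otimes\chi_d,2)$, of the class group in Dirichlet's
class number formula.

This article is about the following problem: for a fixed curve $E$, which primes divide the
order of an element of $\Sha(E,d)$ for some $d$? In particular, are there infinitely many?

For class groups of quadratic fields the answer is classical. Nagell \cite{Na} in the
imaginary case and Yamamoto \cite{Ya} in the real case showed that elements of every order
occur infinitely often. For Tate--Shafarevich groups of elliptic curves over $\Q$, it is not
known whether infinitely many primes occur. Kloosterman \cite{Kl} and Clark and Sharif
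\cite{CS} obtain elements of any prime order $p$ over number fields whose degree grows with $p$.
Shnidman and Weiss \cite{SW} obtain them over $\Q$, on simple abelian varieties whose dimension
grows with $p$. The difficulty lies in letting $p$ grow while the field and the rank of the
motive stay fixed.

For the symmetric square, the problem has a meaning in terms of modular forms. Doi, Hida and
Ishii \cite{DHI} predicted, on the basis of computations, that the primes dividing the algebraic
part of a twisted adjoint $L$-value are the primes of congruence between Hilbert modular forms over
$\Q(\sqrt d)$ which are base changes and forms which are not. Tilouine and Urban \cite{TU}
proved this under mild hypotheses, together with the corresponding Bloch--Kato formula.
Their theorems say what happens when $p$ divides the $L$-value, but not whether a given $p$ ever
does. The size of the $L$-values does not decide this either, since large integers may have only
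small prime factors. As far as we know, there is no elliptic curve for which infinitely many
primes have been shown to occur.

Using hyperelliptic curves built from the division polynomials of $E$, we prove the following
theorem.

\begin{thm}\label{thm1}
Let $E$ be a non-CM elliptic curve over $\Q$ which has a rational point of order $2$ or whose
discriminant is a square. Let $n\ge 3$ be an odd integer and $S$ be a finite set of primes. Then
there are infinitely many squarefree integers $d>1$ such that every prime of $S$ splits in
$\Q(\sqrt d)$ and $\Sha(E,d)$ has an element of order $n$.
\end{thm}

\begin{rmk}
The fields are explicit. Suppose that $E$ is given by $y^2=x(x^2+ax+b)$, and write the
$x$-coordinate of multiplication by $n$ as $\phi_n/\psi_n^2$. Then our fields are
$$
\Q\Big(\sqrt{-b\,\big(a\,\phi_n(\tau)+b\,\psi_n(\tau)^2\big)}\Big)
$$
for suitable rational numbers $\tau$.
\end{rmk}

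The hypothesis of Theorem~\ref{thm1} says that the Galois representation on $E[2]$ is not
surjective. Our next theorem has no such hypothesis. Let $c_4$, $c_6$ and $\Delta$ denote the usual
invariants of a minimal model of $E$, and put $a_p=p+1-\#E(\F_p)$.

\begin{thm}\label{thm2}
Let $E$ be a semistable elliptic curve over $\Q$ with $c_4>0$. Suppose that every prime
$\ell\ge5$ dividing $c_4$ divides it to an odd power. Then for every sufficiently large prime $p$
with $|a_p|\ge 2$, there are infinitely many real quadratic fields $\Q(\sqrt d)$, of discriminant
prime to $pN$, such that $\Sha(E,d)$ has an element of order $p$.
\end{thm}

\begin{rmk}
The primes with $|a_p|\ge2$ have density one \cite{Se81}. Theorem~\ref{thm2} applies to
$X_0(11)$, for which $c_4=2^4\cdot 31$, and to the curve $y^2+y=x^3-x$ of conductor $37$, for which
$c_4=48$. It applies to $y^2=x^3+Ax+B$ whenever $A<0$, the curve is semistable at $2$ and $3$, and no
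prime $\ell\geq5$ satisfies $\ell^2\mid A$ or $\ell\mid\gcd(A,B)$. Such curves form a positive
proportion of all elliptic curves ordered by height.
\end{rmk}

Let $L^*(E,d)$ be the algebraic part of $L(\Sym^2E\otimes\chi_d,2)$, normalized as in
\cite[\S1]{TU}.

\begin{cor}\label{cor1}
Let $E$ be a semistable curve as in Theorem~\ref{thm1} or Theorem~\ref{thm2}. Let $p$ be a
sufficiently large prime, with $|a_p|\ge2$ in the second case. Then there are infinitely many real
quadratic fields $F=\Q(\sqrt d)$, of discriminant prime to $pN$, with the following properties.
\begin{enumerate}
\item The prime $p$ divides $L^*(E,d)$.
\item The base change of $E$ to $F$ is congruent, modulo a prime above $p$, to a Hilbert newform
of parallel weight $2$, level $N\mathcal O_F$ and trivial character which is not a twist of a base
change from $\Q$.
\end{enumerate}
\end{cor}

We deduce Theorem~\ref{thm1} from a statement valid over any number field.

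\begin{thm}\label{thm3}
Let $E$ be an elliptic curve over a number field $K$ with $j(E)\neq0,1728$, and suppose that the
Galois representation on $E[2]$ is not surjective. Let $n\ge3$ be odd and $S$ be a finite set of
places of $K$. Then there are infinitely many quadratic extensions $F/K$, split at all places of
$S$, such that
$$
H^1\big(K,\Sym^2E[n]\otimes\chi_F\big)
$$
contains a class of order $n$ which is unramified everywhere and trivial at all places of $S$.
Here $\chi_F$ is the character of $F/K$. Moreover, for these fields $\Sym^2E[n]\otimes\chi_F$ is a
quotient of the class group of $F(E[n])$ as a Galois module.
\end{thm}

The passage from torsion in a Jacobian to unramified extensions of number fields is a known method.
It is used by Mestre \cite{Me}, Gillibert and Levin \cite{GL}, Bilu and Gillibert \cite{BG}, and
Bleher, Chinburg and Gillibert \cite{BCG}. To apply it here, one needs a hyperelliptic Jacobian over
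the ground field whose $n$-torsion has $\Sym^2E[n]$ as a quotient. The construction of such a
Jacobian is the main point of the article. It uses the filtration of the homology of an abelian cover
by powers of the augmentation ideal, which is familiar from the work of Ihara on Fermat curves
\cite{Ih} and from the elliptic polylogarithm of Beilinson and Levin \cite{BL}. It does not bear on
the problem for the Tate--Shafarevich groups of elliptic curves themselves.

The article is arranged as follows. We collect the results we quote in \S2. We compute the homology of
certain double covers of elliptic curves in \S3, and write down the hyperelliptic curves in \S4.
In \S5 we study the Kummer classes of their quadratic points and prove the statements above.

\section{Preliminaries}

Throughout, $G_k$ is the absolute Galois group of a field $k$, and $p,\ell$ are primes with $p$ odd.
We often use the fact that, for a module of odd order, restriction of cohomology to a subgroup of
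index at most $2$ is injective.

\subsection{Selmer groups of the symmetric square}
Let $E$ be an elliptic curve over $\Q$ and $d>1$ be squarefree. Set
$$
T=\Sym^2(T_pE)\otimes\chi_d,\qquad V=T\otimes\Q_p,\qquad W=V/T.
$$
Since $p$ is odd, $T'=\Hom(T,\Z_p(1))$ is isomorphic to $\ad^0(T_pE)\otimes\chi_d=T(-1)$. We define
$V'$ and $W'$ from $T'$ in the same way.

Let $H^1_f(\Q_\ell,V)$ be the group of unramified classes if $\ell\ne p$, and of crystalline classes if
$\ell=p$. Let $H^1_f(\Q_\ell,W)$ be its image in $H^1(\Q_\ell,W)$. These local conditions define subgroups
$H^1_f(\Q,V)\subseteq H^1(\Q,V)$ and $\Sel(W)\subseteq H^1(\Q,W)$. By definition, $\Sha_p(E,d)$ is the
quotient of $\Sel(W)$ by the image of $H^1_f(\Q,V)$.

For a de Rham representation $U$ of $G_{\Q_p}$, put $t(U)=\dim D_{\rm dR}(U)/{\rm Fil}^0$. This is the
number of positive Hodge--Tate weights of $U$, where $\Q_p(1)$ has weight $1$. By
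\cite[Corollary 3.8.4]{BK},
\begin{equation}\label{localdim}
\dim H^1_f(\Q_p,U)=\dim H^0(\Q_p,U)+t(U).
\end{equation}
We need the following theorem of Newton and Thorne \cite{NT}.

\begin{thm}\label{NT}
Let $E$ be a non-CM elliptic curve over a totally real field $F$. Then $H^1_f(F,\ad V_pE)=0$ for every
prime $p$.
\end{thm}

\begin{lem}\label{finite}
Suppose that $E$ is non-CM. Then $\Sha_p(E,d)=\Sel(W)$, and $\Sel(W')$ is a finite group of the same
order.
\end{lem}

\begin{proof}
Restriction embeds $H^1_f(\Q,V')$ in $H^1_f(\Q(\sqrt d),\ad V_pE)$, which is zero by Theorem~\ref{NT}.
Neither $V$ nor $V'$ has non-zero Galois invariants. So Poitou--Tate duality
\cite[Ch.~II, \S2.2]{FP} gives
$$
\dim H^1_f(\Q,V)-\dim H^1_f(\Q,V')=t(V)-\dim H^0(\R,V).
$$
The Hodge--Tate weights of $V$ are $0,1,2$. As $d>0$, complex conjugation has eigenvalues $1,-1,1$ on $V$.
The right side is therefore $2-2=0$, and $H^1_f(\Q,V)=0$. Hence $\Sel(W)$ and $\Sel(W')$ are the
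Tate--Shafarevich groups of $T$ and $T'$. These are dual to each other by a theorem of Flach \cite{Fl}.
\end{proof}

\begin{lem}\label{criterion}
Suppose that $E$ is non-CM and that $\chi_d$ is ramified at some prime not dividing $pN$. Let
$\kappa\in H^1(\Q,W[p^k])$ have order $p^k$. Assume that $\kappa$ is unramified at every $\ell\nmid pN$, and
that its image in $H^1(\Q_\ell,W)$ lies in $H^1_f(\Q_\ell,W)$ for every $\ell\mid pN$. Then $\Sha_p(E,d)$
has an element of order $p^k$.
\end{lem}

\begin{proof}
Let $\ell\nmid pN$ and let $I_\ell$ be an inertia group at $\ell$. The unramified subgroup of
$H^1(\Q_\ell,W)$ is $W^{I_\ell}/({\rm Frob}_\ell-1)$. If $\chi_d$ is ramified at $\ell$, then
$W^{I_\ell}=0$. Otherwise $W^{I_\ell}=W$, and ${\rm Frob}_\ell-1$ is surjective on $W$ because the
eigenvalues of ${\rm Frob}_\ell$ on $V$ have absolute value $\ell$. In both cases $\kappa$ maps to zero in
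$H^1(\Q_\ell,W)$. So the image of $\kappa$ in $H^1(\Q,W)$ lies in $\Sel(W)$.

The first case occurs for some $\ell$, so $H^0(\Q,W)=0$. Hence $H^1(\Q,W[p^k])\to H^1(\Q,W)$ is injective,
and we conclude by Lemma~\ref{finite}.
\end{proof}

\subsection{Adjoint $L$-values and Hilbert modular forms}
This subsection is used only for Corollary~\ref{cor1}. Let $E$ be semistable. We call a prime $p\geq7$
\emph{admissible} if $G_\Q\to{\rm GL}(E[p])$ is surjective and
$$
p\nmid N\prod_{\ell\mid N}(\ell^2-1)\ord_\ell(\Delta).
$$
All large primes are admissible \cite{Se72}. Let $p$ be admissible, and let $F=\Q(\sqrt d)$ be a real
quadratic field of discriminant prime to $pN$. The next statement is a special case of the Bloch--Kato
formula of Tilouine and Urban \cite[\S1]{TU}.

\begin{thm}\label{TU}
Under these assumptions, $\ord_pL^*(E,d)=\ord_p\#\Sel(W')$.
\end{thm}

Let $\cR_F$ be the universal ring for the deformations of $E[p]|_{G_F}$ which have cyclotomic determinant,
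are flat above $p$, and are minimally ramified at all other finite places. The base change of $E$ is a minimal
modular lift. So the minimal case of the $R=T$ theorem of Fujiwara \cite{Fu} (see also \cite[\S1]{TU}) gives
the following.

\begin{thm}\label{Fu}
The ring $\cR_F$ is reduced, and is finite and free over $\Z_p$. Every homomorphism
$\cR_F\to\overline{\Q}_p$ corresponds to the Galois representation of a Hilbert newform over $F$ of parallel
weight $2$, level $N\mathcal O_F$ and trivial character.
\end{thm}

Let $\wp$ be the kernel of the map $\cR_F\to\Z_p$ given by $T_pE$. As usual (see \cite[Ch.~1]{Wi} and
\cite{TU}), $\Hom(\wp/\wp^2,\Q_p/\Z_p)$ is canonically a subgroup of
$H^1(F,\ad^0(T_pE)\otimes\Q_p/\Z_p)$ which contains the Bloch--Kato Selmer group.

\subsection{Hilbert's irreducibility theorem}
We use it in the following form \cite[\S\S3.2, 3.3, 3.5]{Se92}.

\begin{thm}\label{HIT}
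Let $X$ be a geometrically irreducible smooth projective curve over a number field $K$, with a finite map
$X\to\PP^1$. Let $K_1/K$ be a finite extension, $S$ be a finite set of places of $K$, and $U_v\subseteq K_v$
be a non-empty open set for each $v\in S$. Then there is $\tau\in K$, lying in every $U_v$, such that
$G_{K_1}$ acts transitively on the geometric points of $X$ above $\tau$.
\end{thm}

\section{Homology of double covers of elliptic curves}

In this section, $K$ is a number field or $\Q_p$, and $n$ is an odd positive integer. For a geometrically
connected smooth projective curve $X$ over $K$, we write
$$
H(X)=H_1(X_{\overline K},\Z/n)=\Jac(X)[n].
$$
This is a $G_K$-module, covariant in $X$. After a choice of embedding $\overline K\to\C$, it is the singular
homology of $X(\C)$. Since $n$ is odd, an involution $s$ of $X$ splits $H(X)$ into two eigenspaces, and
push-forward gives an isomorphism
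\begin{equation}\label{quot}
H(X)^{s=1}\cong H(X/s).
\end{equation}

Let $E$ be the elliptic curve $y^2=f(x)$, where $f\in K[x]$ is a monic separable cubic. Let $u\in K[x]$ be a
separable polynomial of degree $1$ or $2$ which is prime to $f$. Consider the smooth projective curves
$$
D:\ y^2=f(x),\ z^2=u(x)\qquad\text{and}\qquad Y:\ w^2=f(x)u(x).
$$
The double cover $D\to E$ is ramified at the zeros of $u(x)$.

Let $\alpha:E'\to E$ be an isogeny over $K$ whose kernel $A$ is killed by $n$, and put
$D_\alpha=D\times_EE'$. This is a ramified double cover of $E'$, so it is geometrically connected. The group $A$
acts freely on it by translations $[a]$, with quotient $D$.

The curve $D_\alpha$ has two commuting involutions. The first, $\sigma$, acts trivially on $E'$ and sends $z$ to
$-z$. The second, $\iota$, acts by $-1$ on $E'$ and fixes $z$. They satisfy
\begin{equation}\label{comm}
\sigma[a]=[a]\sigma\qquad\text{and}\qquad\iota[a]=[-a]\iota\qquad(a\in A).
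\end{equation}
We use the same letters for the corresponding involutions of $D$. Finally, set
$$
C_\alpha=D_\alpha/\iota,\qquad H=H(D_\alpha)^{\sigma=-1},\qquad B=H(D)^{\sigma=-1}.
$$
Then $H$ is a module over $R=(\Z/n)[A]$. Let $I$ be the augmentation ideal of $R$.

\begin{lem}\label{signs}
The involution $\iota$ acts on $B$ by $-1$. Push-forward gives isomorphisms $B\cong H(Y)$ and
$H^{\iota=1}\cong H(C_\alpha)$.
\end{lem}

\begin{proof}
The curve $D/\iota$ is $z^2=u(x)$. It has genus zero because $\deg u\le2$. By \eqref{quot}, $\iota$ acts by $-1$
on $H(D)$. Hence $B=H(D)^{\sigma\iota=1}$, and $D/\sigma\iota=Y$ by means of $w=yz$.

The quotient of $D_\alpha$ by $\langle\sigma,\iota\rangle$ is $E'/\pm1$, which also has genus zero. So $\sigma$
acts by $-1$ on $H(D_\alpha)^{\iota=1}$. This group is therefore equal to $H^{\iota=1}$, and \eqref{quot}
identifies it with $H(C_\alpha)$.
\end{proof}

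\begin{lem}\label{proj}
The $R$-module $H$ is projective, and push-forward gives an isomorphism $H/IH\cong B$.
\end{lem}

\begin{proof}
Triangulate $E(\C)$ so that the branch points of $D\to E$ are vertices, and lift the triangulation to $D(\C)$ and
$D_\alpha(\C)$. As $A$ acts freely, the chain complex of $D_\alpha(\C)$ with coefficients in $\Z/n$ consists of
free $R$-modules, and its quotient by $I$ is the chain complex of $D(\C)$. Let
$$
P_\bullet:\quad P_2\longrightarrow P_1\longrightarrow P_0
$$
be the direct summand on which $\sigma=-1$. The $P_i$ are finitely generated projective $R$-modules, and
$$
H_1(P_\bullet)=H,\qquad H_1(P_\bullet/IP_\bullet)=B.
$$
The surface $D_\alpha(\C)$ is connected and $\sigma$ preserves its orientation. So $\sigma$ acts trivially on its
homology in degrees $0$ and $2$, and $H_0(P_\bullet)=H_2(P_\bullet)=0$.

Thus $P_1\to P_0$ is surjective, and it splits because $P_0$ is projective. Also $P_2$ injects into the kernel of
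this map. The ring $\Z/n$ is self-injective and $R\cong\Hom(R,\Z/n)$, so $R$ is self-injective. Hence $P_2$ is an
injective $R$-module, and this injection splits too. It follows that $P_\bullet$ is the direct sum of $H$, placed
in degree one, and a contractible complex. This proves both assertions.
\end{proof}

\begin{lem}\label{theta}
There is a surjective homomorphism of $G_K$-modules
$$
\theta_\alpha:\Jac(C_\alpha)[n]\longrightarrow A\otimes\Jac(Y)[n].
$$
If $\alpha=\beta\circ\gamma$ for isogenies $\gamma:E'\to E''$ and $\beta:E''\to E$ over $K$, and
$\pi:C_\alpha\to C_\beta$ is the map induced by $\gamma$, then
\begin{equation}\label{funct}
\theta_\beta\circ\pi_*=(\gamma\otimes1)\circ\theta_\alpha.
\end{equation}
\end{lem}

\begin{proof}
Since $nA=0$, the map $a\mapsto[a]-1$ is an isomorphism $A\cong I/I^2$. By Lemma~\ref{proj}, $H$ is flat over $R$
and $H/IH=B$. So we have an isomorphism
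\begin{equation}\label{graded}
A\otimes B\ \cong\ (I/I^2)\otimes_RH\ \cong\ IH/I^2H,\qquad a\otimes\bar h\longmapsto([a]-1)h.
\end{equation}
The formula shows that it commutes with $G_K$. By \eqref{comm}, it also commutes with $\iota$, if we let $\iota$
act on $A$ by $-1$. We get an exact sequence
$$
0\longrightarrow A\otimes B\longrightarrow H/I^2H\longrightarrow B\longrightarrow0 .
$$
By Lemma~\ref{signs}, $\iota$ acts by $-1$ on $B$, and hence by $+1$ on $A\otimes B$. Taking $\iota$-invariants is
exact because $n$ is odd. Therefore $(H/I^2H)^{\iota=1}=A\otimes B$, and the map
$$
H(C_\alpha)=H^{\iota=1}\longrightarrow(H/I^2H)^{\iota=1}=A\otimes H(Y)
$$
is surjective. We take this map as $\theta_\alpha$.

The map $D_\alpha\to D_\beta$ lies over $D$ and commutes with $\sigma$ and $\iota$. It intertwines $[a]$ with
$[\gamma(a)]$. So \eqref{funct} follows from \eqref{graded}.
\end{proof}

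\section{Division polynomials and hyperelliptic curves}

Let $n\ge 3$ be odd. Recall from \cite[Exercise 3.7]{Si} that the $x$-coordinate of $nP$ is
$\phi_n(t)/\psi_n(t)^2$, where $t=x(P)$. The polynomials $\phi_n$ and $\psi_n$ are coprime, $\phi_n$ is monic of
degree $n^2$, and $\deg\psi_n\le(n^2-1)/2$. Their coefficients are integer polynomials in those of $f$, and the
formula holds in every odd characteristic. With $e=\deg u$, set
\begin{equation}\label{Phi}
\Phi(t)=\psi_n(t)^{2e}\,u\!\left(\frac{\phi_n(t)}{\psi_n(t)^2}\right).
\end{equation}
This polynomial has degree $en^2$ and the same leading coefficient as $u$. When $\alpha$ is multiplication by $n$
on $E$, the function field of $C_\alpha$ is $K(t,z)$. Putting $Z=\psi_n(t)^ez$, we see that $C_\alpha$ is the
hyperelliptic curve
$$
C:\quad Z^2=\Phi(t).
$$

\begin{lem}\label{sep}
Let $f$ and $u$ be as in \S3, but over any field in which $2n$ is invertible. Then $\Phi$ is separable.
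\end{lem}

\begin{proof}
Let $r$ be a root of $u$, and let $P$ be a point of $E$ with $x(P)=r$. Then $P\ne-P$, since $f(r)\neq0$. So no two
of the $n^2$ points $P'$ with $nP'=P$ are opposite, and their $x$-coordinates are $n^2$ distinct roots of $\Phi$.
Different roots of $u$ give disjoint sets, so $\Phi$ has $en^2$ distinct roots.
\end{proof}

We now give two choices of $u$ for which $Y$ maps onto $E$. In the first, $D$ is the classical curve of genus two
obtained by gluing two elliptic curves along their $2$-torsion (see \cite{FK}).

\begin{lem}\label{linear}
Suppose that $j(E)\ne0,1728$ and that $G_K\to{\rm GL}(E[2])$ is not surjective. Then there is a polynomial
$u\in K[x]$ of degree $1$, prime to $f$, for which $Y\cong E$ over $K$.
\end{lem}

\begin{proof}
The group $G_K$ permutes the roots of $f$ through a proper subgroup of $S_3$. Every such subgroup commutes with
some permutation other than the identity. Let $\mu$ be the unique M\"obius transformation which induces this
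permutation of the roots. By uniqueness, $\mu\in{\rm PGL}_2(K)$.

If $\mu$ fixed $\infty$, it would lift to an automorphism of the elliptic curve $E_{\overline K}$ acting
non-trivially on $E[2]$. This is impossible when $j(E)\neq0,1728$. So $r=\mu^{-1}(\infty)$ lies in $K$, and it is
not a root of $f$. Comparing divisors, we find $c\in K^\times$ with
$$
f(\mu(x))=\frac{c\,f(x)}{(x-r)^3}.
$$
Take $u=c(x-r)$. Then $(x,w)\mapsto(\mu(x),\,w/(x-r)^2)$ is an isomorphism $Y\to E$.
\end{proof}

For $f=x(x^2+ax+b)$, we may take $\mu(x)=-bx/(ax+b)$. Then $u$ is $-b(ax+b)$ times a square, which gives the fields
of Remark~1.1.

The second choice comes from Hermite's reduction of a hyperelliptic integral by a cubic substitution \cite{He}.

\begin{lem}\label{hermite}
Let $f=x^3+ax+b$ with $a\ne0$, over a field in which $6$ is invertible, and put $u=-(3x^2+4a)$. Then $u$ is
separable and prime to $f$, and there is a morphism $Y\to E$ of degree $3$.
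\end{lem}

\begin{proof}
The roots $\pm r$ of $u$ satisfy $r^2=-4a/3\neq0$, and $f(r)f(-r)=(4a^3+27b^2)/27\ne0$. Expanding both sides, one
checks that
$$
(x^3+4b)^3+a(x^3+4b)\,u^2+b\,u^3=f(x)\,(x^3+4ax-8b)^2.
$$
Hence
$$
(x,w)\longmapsto\left(\frac{x^3+4b}{u},\ \frac{(x^3+4ax-8b)\,w}{u^2}\right)
$$
maps $Y$ to $E$. Since $x^3+4b=4f+xu$ is prime to $u$, this map has degree $3$.
\end{proof}

In the situation of Lemma~\ref{linear}, and in that of Lemma~\ref{hermite} when $3\nmid n$, push-forward maps
$\Jac(Y)[n]$ onto $E[n]$. Writing $J=\Jac(C)$, we obtain from Lemma~\ref{theta} a surjection of $G_K$-modules
\begin{equation}\label{main}
\theta:\ J[n]\longrightarrow E[n]\otimes E[n]\longrightarrow M:=\Sym^2E[n].
\end{equation}

\section{Elements of given order in Tate--Shafarevich groups}

\subsection{Kummer classes of quadratic points}
Let $K$ be a number field, and let $C$, $J$, $\theta$ and $M$ be as in \eqref{main}. Write $P\mapsto\bar P$ for the
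hyperelliptic involution of $C$, and define $\nu:C\to J$ by $\nu(P)=[P]-[\bar P]$.

Let $k$ be $K$ or one of its completions, and let $\tau\in k$ with $\Phi(\tau)\neq0$. Let $\chi$ be the character of
$k(\sqrt{\Phi(\tau)})/k$, which may be trivial. Then
$$
Q_\tau=\nu\big(\tau,\sqrt{\Phi(\tau)}\big)
$$
is a $k$-point of the quadratic twist $J^\chi$. Its Kummer class lies in $H^1(k,J[n]\otimes\chi)$. Applying $\theta$,
we get a class
$$
\kappa(\tau)\in H^1(k,M\otimes\chi).
$$
The choice of square root affects only its sign.

\begin{lem}\label{local}
Let $v$ be a finite place of $K$.
\begin{enumerate}
\item If $v\nmid n$ and $J$ has good reduction at $v$, then $\kappa(\tau)$ is unramified for every $\tau\in K_v$ with
$\Phi(\tau)\ne0$.
\item If $\Phi$ has odd degree, then $\kappa(\tau)=0$ for every $\tau\in K_v$ with $|\tau|_v$ sufficiently large.
\end{enumerate}
\end{lem}

\begin{proof}
As $n$ is odd, both statements may be checked after restriction to $k'=K_v(\sqrt{\Phi(\tau)})$. There $\kappa(\tau)$ is
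the image of the Kummer class of $Q_\tau\in J(k')$.

In case (1), multiplication by $n$ is finite \'etale on the abelian scheme extending $J$, so this class is unramified.

In case (2), $C$ has a single point at infinity, and $\nu$ sends it to $0$. So $Q_\tau\to0$ as $\tau\to\infty$. There are
only finitely many possibilities for $k'$, and $nJ(k')$ is open in $J(k')$ for each of them. Hence $Q_\tau\in nJ(k')$ when
$|\tau|_v$ is large.
\end{proof}

\begin{lem}\label{global}
Let $S$ be a finite set of places of $K$. For $v\in S$, let $U_v\subseteq K_v$ be a non-empty open set. Then there are
infinitely many quadratic extensions of the form $F=K(\sqrt{\Phi(\tau)})$, with $\tau\in K$ lying in every $U_v$, such that
the restriction of $\kappa(\tau)$ to $G_{F(J[n])}$ is a surjective homomorphism onto $M$. In particular, $\kappa(\tau)$ has
order $n$.
\end{lem}

\begin{proof}
We may assume that $S$ is non-empty and that $\Phi$ has no zero in any $U_v$. Let
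$$
X=\{(P,Q)\in C\times J:\ nQ=\nu(P)\}.
$$
If $P_0\in C(\overline K)$ is a Weierstrass point, then $\nu(P)=2([P]-[P_0])$. The Abel--Jacobi map is an isomorphism on first
homology and $n$ is odd, so $\nu$ is surjective on first homology modulo $n$. Hence the \'etale cover $X\to C$ is
geometrically connected.

Let $K_1$ be a finite extension of $K(J[n])$. Apply Theorem~\ref{HIT} to the composite $X\to C\to\PP^1$. We obtain $\tau$ such
that $G_{K_1}$ is transitive on the points of $X$ above $\tau$. Then $G_{K_1}$ is transitive on the two points of $C$ above
$\tau$, so $F\not\subseteq K_1$. Moreover, $G_{K_1F}$ is transitive on the solutions of $nQ=Q_\tau$. This says that the Kummer
homomorphism $s\mapsto sQ-Q$ maps $G_{K_1F}$ onto $J[n]$. Its composite with $\theta$ is therefore onto $M$, a group of exponent
$n$.

Since $K_1$ can be chosen to contain any given finite set of quadratic extensions, we get infinitely many fields $F$.
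\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Choose $u$ by Lemma~\ref{linear}, so that $\Phi$ has odd degree $n^2$. Let $c$ be its leading coefficient. Enlarge $S$ to contain the
infinite places, the places dividing $n$, and the places of bad reduction of $J$.

For $v\in S$, let $U_v$ be the set of $\tau\in K_v$ such that $c\tau$ is a square and $|\tau|_v$ exceeds a large constant. If the
constant is large enough, then $\Phi(\tau)$ is a non-zero square for $\tau\in U_v$, and $\kappa(\tau)$ is trivial over $K_v$. The latter
follows from Lemma~\ref{local}(2) when $v$ is finite, and from the oddness of $n$ when $v$ is infinite.

Take $\tau$ and $F$ from Lemma~\ref{global}. Then $F$ splits at the places of $S$, and $\kappa(\tau)$ has order $n$ and is trivial at
these places. It is unramified at all other places by Lemma~\ref{local}(1).

Finally, $G_{F(E[n])}$ acts trivially on $M\otimes\chi_F$. The restriction of $\kappa(\tau)$ to this group is a $G_K$-equivariant
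homomorphism which is unramified everywhere. If we include $K(E[n])$ in the field $K_1$ in the proof of Lemma~\ref{global}, this
homomorphism is surjective. The last assertion now follows from class field theory. \qed

\subsection{Proof of Theorem~\ref{thm1}}
As $E$ is non-CM, we have $j(E)\neq0,1728$. Add to $S$ the real place and the primes dividing $nN$, and apply Theorem~\ref{thm3} with
$K=\Q$. The fields $F=\Q(\sqrt d)$ so obtained are real. All but finitely many of them are ramified at a prime outside $S$.

Let $p^k$ exactly divide $n$. The $p$-primary component of the class in Theorem~\ref{thm3} lies in $H^1(\Q,W[p^k])$ and has order $p^k$.
It is unramified everywhere and trivial at the primes dividing $pN$. By Lemma~\ref{criterion}, $\Sha_p(E,d)$ has an element of order $p^k$.
The sum of these elements over $p\mid n$ has order $n$. \qed

\subsection{Proof of Theorem~\ref{thm2}}
A semistable curve over $\Q$ is non-CM. We use the model $y^2=f(x)=x^3-27c_4x-54c_6$, which has good reduction outside $6N$. We take $u$ from
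Lemma~\ref{hermite}, so that
$$
u(x)=-3(x^2-36c_4).
$$
Now $\Phi$ has even degree, and Lemma~\ref{local}(2) is not available. Instead we control the local classes by prescribing the character $\chi$
at the bad places. Let $S_0$ be the set of primes dividing $6c_4N$.

\medskip
\noindent\emph{Step 1: local values of $u$.}
We claim that for each $\ell\in S_0$ there is $x_\ell\in\Q_\ell$ such that $u(x_\ell)$ is a non-zero square if $\ell\mid N$, and
$\Q_\ell(\sqrt{u(x_\ell)})$ is ramified over $\Q_\ell$ if $\ell\nmid N$.

Suppose that $\ell\mid N$. Then $c_4$ is an $\ell$-adic unit and $c_4^3=c_6^2+1728\Delta\equiv c_6^2\pmod{8\ell}$. So $c_4$ is a square in
$\Q_\ell$. Thus $u$ has a simple root in $\Q_\ell$, and it takes values in every square class.

Suppose that $\ell\nmid N$. If $\ell\geq5$, then $u(0)$ has odd valuation by hypothesis. If $\ell=3$, then $u(x)$ has odd valuation for large $|x|_3$.
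If $\ell=2$, the values of $x^2-36c_4$ meet every square class of norms from $\Q_2[X]/(X^2-c_4)$. So $u$ takes values in at least four of the eight
square classes of $\Q_2^\times$, and only two classes give unramified extensions. This proves the claim.

After a small perturbation, we may assume that $f(x_\ell)\ne0$. Then $x_\ell$ is the $x$-coordinate of a $\Q_\ell$-point on a quadratic twist of $E$. The
group of $\Q_\ell$-points of this twist has a pro-$\ell$ subgroup of finite index. It is therefore $p$-divisible for all large $p$.

From now on, $p\notin S_0$ is an admissible prime with $|a_p|\ge2$, so large that these groups are $p$-divisible for all $\ell\in S_0$. By the Hasse bound,
$a_p\not\equiv0,\pm1\pmod p$. We take $n=p$ in \S4.

\medskip
\noindent\emph{Step 2: the choice of $\tau$.}
For $\ell\in S_0$, the $p$-divisibility gives $\tau_\ell\in\Q_\ell$ with $\phi_p(\tau_\ell)/\psi_p(\tau_\ell)^2=x_\ell$. By \eqref{Phi}, $\Phi(\tau_\ell)$ lies in
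the square class of $u(x_\ell)$.

The polynomial $\phi_p$ has odd degree, so it has a real root $\tau_\infty$. We have $\Phi(\tau_\infty)>0$, because $u(0)=108c_4>0$.

Choose $\bar x\in\F_p$ such that $u(\bar x)$ is a non-residue. This is possible since $u$ is a separable quadratic modulo $p$. Then $\bar x$ is the $x$-coordinate of an
$\F_p$-point of the reduction of $E$ or of its quadratic twist. These two groups have orders $p+1\mp a_p$, which are prime to $p$. Dividing the point by $p$ and lifting its
$x$-coordinate, we find $\tau_p\in\Z_p$ such that $\Phi(\tau_p)$ is a non-square unit.

Apply Lemma~\ref{global} to small neighbourhoods of $\tau_\infty$, $\tau_p$ and the $\tau_\ell$. We get infinitely many real quadratic fields $\Q(\sqrt d)$, each with a
non-zero class $\kappa=\kappa(\tau)$ in $H^1(\Q,M\otimes\chi_d)$, such that
\begin{itemize}
\item $\chi_d$ is trivial at the primes dividing $N$;
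\item $\chi_d$ is ramified at the other primes of $S_0$;
\item $\chi_d$ is unramified and non-trivial at $p$.
\end{itemize}
Discarding finitely many fields, we may assume that $\chi_d$ is ramified at a prime not dividing $pN$. We have $M\otimes\chi_d=W[p]$, and it remains to check the local
hypotheses of Lemma~\ref{criterion}.

\medskip
\noindent\emph{Step 3: the primes $\ell\neq p$.}
Let $\ell\notin S_0$. By Lemmas~\ref{sep} and \ref{hermite}, $\Phi$ is separable modulo $\ell$, and its leading coefficient $-3$ is a unit. So $J$ has good reduction at $\ell$, and
$\kappa$ is unramified at $\ell$ by Lemma~\ref{local}(1).

Let $\ell\in S_0$. Local duality and the Euler characteristic formula give
$$
\dim H^1(\Q_\ell,W[p])=\dim H^0(\Q_\ell,W[p])+\dim H^0(\Q_\ell,W[p](-1)).
$$
We show that both terms on the right vanish. If $\ell\nmid N$, inertia acts on both modules through the non-trivial character $\chi_d$, so there are no invariants.

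If $\ell\mid N$, inertia acts on $E[p]$ through a non-trivial unipotent group, since $p\nmid\ord_\ell(\Delta)$. By the Tate parametrization, the inertia invariants of $W[p]$ and
$W[p](-1)$ are $\F_p(2)$ and $\F_p(1)$. Frobenius acts non-trivially on both, since $p\nmid\ell^2-1$.

Hence $\kappa$ is trivial at every $\ell\in S_0$.

\medskip
\noindent\emph{Step 4: the prime $p$.}
We now work over $\Q_p$. The curve $E$ has good ordinary reduction. Let $\lambda$ be the unramified character of the \'etale quotient of $T_pE$, and let $\varepsilon$ be the
cyclotomic character. There is an exact sequence
$$
0\longrightarrow T^+\longrightarrow T\longrightarrow T^-\longrightarrow0,
$$
where $T^-$ has character $\lambda^2\chi_d$, and $T^+$ has constituents $\varepsilon^2\lambda^{-2}\chi_d$ and $\varepsilon\chi_d$. Define $V^\pm$ and $W^\pm$ accordingly.

We first show that the image of $\kappa$ in $H^1(\Q_p,W^-[p])$ is unramified. Factor multiplication by $p$ on $E$ as $\beta\circ\gamma$, where $\gamma:E\to E''$ is the quotient by the
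connected part of $E[p]$. Then $\beta$ extends to a finite \'etale map of elliptic schemes over $\Z_p$, and $\gamma$ identifies $\ker\beta$ with the \'etale quotient of $E[p]$.

On the smooth model of $E$ over $\Z_p$, the divisor of $u(x)$ is an \'etale divisor minus four times the zero section, by Lemma~\ref{hermite}. So $D$ has good reduction. The same holds for
its \'etale cover $D_\beta$, and hence for the quotient $\Jac(C_\beta)$ of $\Jac(D_\beta)$. As $\chi_d$ is unramified, the twist of $\Jac(C_\beta)$ by $\chi_d$ extends to an abelian scheme
$\cJ$ over $\Z_p$.

By \eqref{funct}, the composite $J[p]\otimes\chi_d\to W[p]\to W^-[p]$ factors through a map of Galois modules
$$
\cJ[p](\overline{\Q}_p)\longrightarrow W^-[p].
$$
So the class in question is the image under this map of the Kummer class of $\pi_*Q_\tau\in\cJ(\Z_p)$. The target is unramified, so it is the generic fibre of a finite \'etale group scheme
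over $\Z_p$. Since $p>2$, the map extends to the group schemes over $\Z_p$, by Raynaud's theorem \cite[Corollaire 3.3.6]{Ra}. The Kummer class is represented by a $\cJ[p]$-torsor over $\Z_p$.
Its push-out is a torsor under a finite \'etale group scheme over $\Z_p$, and is therefore unramified, as claimed.

The Frobenius eigenvalue on $V^-$ has complex absolute value $p$, so it is not $1$. Hence $H^1(\Q_p,W^-)$ has no non-zero unramified class. It follows that the image of $\kappa$ in $H^1(\Q_p,W)$
comes from $H^1(\Q_p,W^+)$.

Neither constituent of $T^+/pT^+$ is isomorphic to $\F_p(1)$. For the first, this holds because $\varepsilon$ is ramified modulo $p$; for the second, because $\chi_d$ is non-trivial. By local
duality, $H^2(\Q_p,T^+)=0$. Therefore $H^1(\Q_p,V^+)\to H^1(\Q_p,W^+)$ is surjective.

We also have $H^0(\Q_p,V^+)=0$, so $\dim H^1(\Q_p,V^+)=2$ by the Euler characteristic formula. Since $t(V^+)=2$, we get $H^1(\Q_p,V^+)=H^1_f(\Q_p,V^+)$ from \eqref{localdim}. This group maps into
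$H^1_f(\Q_p,V)$. Thus the image of $\kappa$ lies in $H^1_f(\Q_p,W)$, and Lemma~\ref{criterion} gives the theorem. \qed

\subsection{Proof of Corollary~\ref{cor1}}
We may assume that $p$ is admissible. By Theorem~\ref{thm1} or Theorem~\ref{thm2}, there are infinitely many real quadratic fields $F=\Q(\sqrt d)$, of discriminant prime to $pN$, with
$\Sha_p(E,d)\neq0$. For these, $\Sel(W')\neq0$ by Lemma~\ref{finite}. So (1) follows from Theorem~\ref{TU}.

Let $s\in G_\Q\setminus G_F$. Conjugation by $s$ preserves the deformation problem of \S2.2 and the deformation $T_pE$. So it induces an automorphism of $\cR_F$ which preserves $\wp$. The resulting
action on $\Hom(\wp/\wp^2,\Q_p/\Z_p)$ is the natural action of $s$ on Galois cohomology. A non-zero element of $\Sel(W')$ restricts to a non-zero element of this group on which $s$ acts by $-1$. Hence
$s$ acts non-trivially on $\cR_F$.

By Theorem~\ref{Fu}, the elements of $\cR_F$ are separated by the homomorphisms $\cR_F\to\overline{\Q}_p$. So $s$ moves one of these homomorphisms. Let $g$ be the corresponding newform and $\rho_g$ its
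Galois representation. Then $g$ is congruent to the base change of $E$. As $\cR_F$ is generated by traces, we have $\rho_g^s\not\cong\rho_g$.

Suppose that $g$ is a twist of a base change. Then $\rho_g^s\cong\rho_g\otimes\eta$ for a character $\eta$ of $G_F$, and $\eta^2=1$ by comparison of determinants. Reducing modulo $p$, we get
$E[p]\cong E[p]\otimes\eta$ as $G_F$-modules. The image of $G_\Q$ is ${\rm GL}_2(\F_p)$ and ${\rm SL}_2(\F_p)$ is perfect, so $E[p]$ remains absolutely irreducible on every subgroup of index $2$ in $G_F$.
This forces $\eta=1$, a contradiction. So (2) holds. \qed

\end{document}
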